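\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of concentration for the maximal degree\\ in the $\beta$-Delaunay graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and Gordon proved that the maximal degree of the $\beta$-Delaunay graph in a growing window of $\R^d$ concentrates on $1+\lceil d/2\rceil$ values. We give a short elementary proof, which moreover yields two values in every dimension $d\ge2$, as they conjectured. The neighbors of a vertex of large degree form many close pairs, and deleting a point of such a pair lowers the degree by at most one. The Mecke equation turns this into a comparison of consecutive tail probabilities of the maximum itself. The proof also covers the classical Poisson--Delaunay graph.
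\end{abstract}

\noindent\textbf{MSC Classes:} Primary: 60D05, 60F05; Secondary: 60G55, 60G70.

\section{Introduction}

In many random graphs the maximal degree takes, with high probability, one of two consecutive deterministic values. Examples include the Erd\H{o}s--R\'enyi graph \cite{Bol} and the random geometric graph \cite{Pen} in suitable regimes. For the latter, M\"uller \cite{Mul} proved the same for the clique and chromatic numbers. The prototype is a theorem of Anderson \cite{And}: the maximum of i.i.d.\ integer variables behaves in this way when the ratio of consecutive tail probabilities tends to zero.

For the Poisson--Delaunay graph in a growing window of $\R^d$, Bonnet and Chenavier \cite{BC} obtained concentration on two values when $d=2$ and on $1+\lfloor (d+3)/2\rfloor$ values in general. They expected two values to suffice in all dimensions.

The $\beta$-Delaunay triangulation of Gusakova, Kabluchko and Th\"ale \cite{GKT} is a weighted version of this model. It is built from a Poisson process of points $(v,h)\in\R^d\times[0,\infty)$ with density proportional to $h^\beta$, where $\beta>-1$. Each $w\in\R^d$ is assigned to the points minimizing $\norm{w-v}^2+h$, and two points are adjacent when the resulting cells meet. Bonnet and Gordon \cite[Theorem 7.1]{BG} proved that the maximal degree of this graph concentrates on $1+\lceil d/2\rceil$ values, and on $\lceil d/2\rceil$ values along a suitable sequence of windows. Their proof passes through a Complementary Theorem for the typical cell, sharp bounds on its number of facets, polytope approximation \cite{RSW} and a stabilization estimate \cite{GKT4}. These intermediate results are neither used nor reproved here.

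Our contributions are the following.
\begin{itemize}
\item \textbf{A ratio bound for the maximum in a block} (Proposition \ref{upper}). Both \cite{BC} and \cite{BG} bound the ratio of consecutive tails of the \emph{typical} degree. In general dimension they then lose a factor in passing to the maximum, because vertices of large degree might cluster. We bound the ratio for the maximum directly, using the pigeonhole principle and the Mecke equation.
\item \textbf{Concentration on two values in every dimension} (Theorem \ref{main}), and on one value along a sequence of windows. This contains both parts of \cite[Theorem 7.1]{BG}, proves \cite[Conjecture 8.1]{BG}, and confirms the expectation of \cite{BC}.
\end{itemize}

Comparing consecutive probabilities by deleting a facet is an idea of Bonnet, Calka and Reitzner \cite{BCR}, and it is also used in \cite{BG}. What is new here is the rule for choosing what to delete. Our lower bound is a crude version of the perturbation arguments in those two papers. The division of the window into blocks follows \cite{BC,BG}.

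Sections \ref{s:prelim} and \ref{s:models} fix the notation and the models. Sections \ref{s:lower} and \ref{s:upper} bound the probability of a large degree in one block from below and from above. Section \ref{s:conc} contains the concentration theorem, and Section \ref{s:open} two questions that remain.

\section{Preliminaries and notation}\label{s:prelim}

Throughout, $d\ge2$. A point $x=(v,h)\in\R^d\times[0,\infty)$ has \textbf{position} $v$, \textbf{height} $h$ and \textbf{power function}
\[
p_x(w):=\norm{w-v}^2+h,\qquad w\in\R^d .
\]
A \textbf{configuration} is a locally finite set of such points. We write $\kappa_d$ for the volume of the unit ball, and set
\[
Q:=[0,1]^d,\qquad D:=[-2,3]^d\times[0,1].
\]
The constants $c,C>0$ depend only on $d$ and $\beta$ and may change from line to line.

We use two facts about a Poisson process $\xi$ with finite non-atomic intensity measure $m$. The first is the Mecke equation \cite[Theorem 4.1]{LP}: for measurable $f\ge0$,
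\begin{equation}\label{mecke}
\E\sum_{y\in\xi}f(y,\xi\setminus\{y\})=\E\int f(y,\xi)\,m(\mathrm dy).
\end{equation}
The second is Markov's inequality for $e^{|\xi|}$: if $m$ has total mass $t$, then
\begin{equation}\label{tail}
\P(|\xi|>3t)\le e^{-3t}e^{(e-1)t}\le e^{-t}.
\end{equation}

\section{The models}\label{s:models}

\subsection{Deterministic constructions}

Let $X$ be a configuration. The \textbf{Laguerre cell} of $x\in X$ is the set of all $w$ such that $p_x(w)\le p_z(w)$ for every $z\in X$. Distinct points $x,y\in X$ are joined by an \textbf{edge} if their cells meet, that is, if some $w\in\R^d$ satisfies
\begin{equation}\label{witness}
p_x(w)=p_y(w)\le p_z(w)\qquad\text{for all }z\in X.
\end{equation}
Such a $w$ is a \textbf{witness} of the edge. The witness is \textbf{short} if $p_x(w)\le1$, and an edge is \textbf{short} if it has a short witness.

For $B\subset\R^d$, let $M^B(X)$ be the maximal number of edges at a point of $X$ with position in $B$. Define $M_*^B(X)$ in the same way, counting short edges only. An empty maximum is $0$.

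\begin{lemma}[Properties of short edges]\label{short}
Let $X$ be a configuration.
\begin{enumerate}
\item $M^Q_*(X)=M^Q_*(X\cap D)$.
\item If $y\in X$, every short edge of $X$ not incident to $y$ is a short edge of $X\setminus\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ has position in $Q$ and $p_x(w)\le1$, then $w\in[-1,2]^d$, so $p_z(w)>1$ for all $z\notin D$. Hence a point outside $D$ can neither be an endpoint of an edge witnessed by $w$ nor violate \eqref{witness}. This proves the first item. For the second, deleting $y$ only removes a constraint from \eqref{witness}.
\end{proof}

\subsection{Random tessellations}

Fix $\beta\ge-1$. Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,h])=h^{\beta+1}$ for $h>0$, and let $\mu$ be the product of Lebesgue measure on $\R^d$ with $\nu$. Note that $\mu(D)=5^d$. For $\lambda>0$, let $\eta_\lambda$ be a Poisson process with intensity measure $\lambda\mu$.

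For $\beta>-1$ this is the process of \cite{GKT,BG}, with the normalizing constant absorbed into $\lambda$, and the edges \eqref{witness} form the \textbf{$\beta$-Delaunay graph}. For $\beta=-1$ we have $\nu=\delta_0$ and obtain the classical \textbf{Poisson--Delaunay graph}. In that case all configurations are understood to have zero heights.

This description of the graphs is the usual duality, see \cite[Section 3]{GW} and \cite[Section 10.2]{SW}. Almost surely the non-empty cells are polytopes forming a face-to-face tessellation, and the simplices of the triangulation correspond to the $(d+1)$-tuples of cells sharing a vertex. Two cells that meet have a common face, hence a common vertex. So \eqref{witness} describes exactly the edges of the simplices. Points with empty cells have no edges and do not affect $M^B$.

Put $\alpha:=d+2\beta+2$ and $\phi_R(v,h):=(Rv,R^2h)$ for $R>0$. Then $\mu(\phi_RA)=R^\alpha\mu(A)$, and we have
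\begin{equation}\label{scaling}
p_{\phi_Rx}(Rw)=R^2p_x(w),\qquad \phi_R\,\eta_\lambda\overset{d}{=}\eta_{\lambda R^{-\alpha}}.
\end{equation}
In particular $\phi_R$ preserves edges. We may therefore work with blocks of unit size and vary the intensity instead. The next two sections concern
\[
q_k(\lambda):=\P\big(M^Q_*(\eta_\lambda)\ge k\big).
\]

\section{Lower bound on $q_k$}\label{s:lower}

The lower bound serves only to absorb error terms, so a perturbed regular polygon is enough in every dimension.

\begin{prop}[Lower bound]\label{lower}
For all $k\ge4$ and $\lambda\ge1$ we have $q_k(\lambda)\ge e^{-Ck\log k}$.
\end{prop}

\begin{proof}
For $R\le1$ we have $RQ\subset Q$, and $\phi_R$ maps short edges to short edges. Thus $q_k(\lambda)\ge q_k(1)$ by \eqref{scaling}, and we may assume $\lambda=1$.

Let $u_1,\dots,u_k$ be unit vectors forming a planar regular $k$-gon centered at the origin, so that $\norm{u_i-u_j}\ge2\sin(\pi/k)\ge4/k$ for $i\ne j$. Let $a_0$ be the center of $Q$, and put $a_i:=a_0+u_i$ and $\varepsilon:=k^{-3}$. The sets
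\[
B_j:=\{(v,h):\norm{v-a_j}\le\varepsilon,\ 0\le h\le\varepsilon\},\qquad j=0,\dots,k,
\]
are disjoint subsets of $D$. The probability that $\eta_1\cap D$ consists of one point $x_j$ in each $B_j$, and of nothing else, is
\[
e^{-5^d}\big(\kappa_d\,\varepsilon^{d+\beta+1}\big)^{k+1}\ge e^{-Ck\log k}.
\]
By Lemma \ref{short}, it suffices to show that in $\{x_0,\dots,x_k\}$ the point $x_0$ has a short edge to each $x_i$, $i\ge1$.

For $w=a_0+tu_i$ with $t\in[\frac13,\frac23]$, and for $j\notin\{0,i\}$,
\[
\norm{w-a_0}^2=t^2,\qquad \norm{w-a_i}^2=(1-t)^2,\qquad
\norm{w-a_j}^2=(1-t)^2+t\norm{u_i-u_j}^2\ge(1-t)^2+5k^{-2}.
\]
The powers $p_{x_0}(w),p_{x_i}(w),p_{x_j}(w)$ differ from these squared distances by at most $6\varepsilon$, and $12\varepsilon<\min(\frac13,5k^{-2})$. Hence $p_{x_0}(w)-p_{x_i}(w)$ is negative at $t=\frac13$ and positive at $t=\frac23$, while $p_{x_i}(w)<\min(1,p_{x_j}(w))$ throughout. The intermediate value theorem gives a short witness.
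\end{proof}

\section{Upper bound on $q_{k+1}$ in terms of $q_k$}\label{s:upper}

Set $\theta:=\min(1,\beta+1)/d$ if $\beta>-1$, and $\theta:=1/(d-1)$ if $\beta=-1$. All that matters is that $\theta>0$.

\begin{prop}[Ratio bound]\label{upper}
For all sufficiently large $k$ and all $\lambda>0$,
\[
q_{k+1}(\lambda)\le C\,(\lambda/k)^2\,k^{-\theta}\,q_k(\lambda)+e^{-\lambda}.
\]
\end{prop}

The geometric input is that the neighbors of a point lie on a Lipschitz hypersurface. If there are many of them, they are closer to each other than $k$ points spread over $D$ would be.

\begin{lemma}[Close pairs]\label{pairs}
For every sufficiently large $k$ there are deterministic sets $U(z)\subset D$, $z\in D$, with
\[
\mu(U(z))\le Ck^{-1-\theta}
\]
and the following property. Let $X\subset D$ be a configuration, let $x\in X$, and let $Y$ be the set of points joined to $x$ by a short edge. Then all but at most $k/2$ of the points $y\in Y$ lie in $U(z)$ for some $z\in Y\setminus\{y\}$.
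\end{lemma}

\begin{proof}
For a number $\delta\le1$ chosen below, let
\[
U(v,h):=\{(v',h')\in D:\norm{v'-v}\le\delta,\ |h'-h|\le3\delta\}.
\]
We will split $Y$ into at most $k/2$ classes such that $y\in U(z)$ whenever $y,z$ belong to the same class. This suffices, since at most $k/2$ points are alone in their class.

\emph{The case $\beta>-1$.} Partition $[-2,3]^d$ into at most $k/2$ sets of diameter at most $\delta:=Ck^{-1/d}$, and classify the points of $Y$ by position. Let $y=(v,h)$ and $z=(v',h')$ be in the same class, and let $w$ be a short witness of $\{x,y\}$. Then $\norm{w-v}\le1$ and $p_y(w)\le p_z(w)$, so
\[
h-h'\le\norm{w-v'}^2-\norm{w-v}^2\le2\delta+\delta^2\le3\delta .
\]
Exchanging $y$ and $z$ gives $|h-h'|\le3\delta$, hence $y\in U(z)$. Since $h\mapsto h^{\beta+1}$ is H\"older continuous on $[0,1]$ with exponent $\min(1,\beta+1)$, we have $\mu(U(z))\le C\delta^{d+\min(1,\beta+1)}\le Ck^{-1-\theta}$.

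\emph{The case $\beta=-1$.} Identify points with their positions and take $x$ as the origin. Partition the unit sphere into at most $k/2$ sets of diameter at most $\delta/4$, where $\delta:=Ck^{-1/(d-1)}$, and classify the points of $Y$ by direction. Let $y=tu$ and $z=t'u'$ be in the same class, with $t,t'>0$ and $u,u'$ unit vectors. A short witness $w$ of $\{x,y\}$ satisfies $\norm w\le1$, $t=2\langle w,u\rangle\le 2$ and $t'\ge2\langle w,u'\rangle$. Thus $t-t'\le\delta/2$, and by symmetry $|t-t'|\le\delta/2$. It follows that $\norm{y-z}\le t\norm{u-u'}+|t-t'|\le\delta$. Finally, $\mu(U(z))\le\kappa_d\delta^d\le Ck^{-1-\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\xi:=\eta_\lambda\cap D$ and $N:=3\cdot5^d\lambda$. By Lemma \ref{short}, $q_j(\lambda)=\P(M_*^Q(\xi)\ge j)$ for every $j$. Define
\[
f(y,X):=\mathbf 1\Big\{M^Q_*(X)\ge k,\ \ |X|\le N,\ \ y\in\bigcup_{z\in X}U(z)\Big\}.
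\]
Suppose that $M^Q_*(\xi)\ge k+1$ and $|\xi|\le N$. Pick $x\in\xi$ with position in $Q$ and at least $k+1$ short edges. By Lemma \ref{pairs}, at least $k/2$ of its neighbors $y$ lie in $U(z)$ for some $z\in\xi\setminus\{y\}$. By Lemma \ref{short}, deleting any one such $y$ leaves at least $k$ short edges at $x$, so $f(y,\xi\setminus\{y\})=1$. Therefore \eqref{mecke} gives
\begin{align*}
\frac k2\,\P\big(M^Q_*(\xi)\ge k+1,\ |\xi|\le N\big)
&\le\E\sum_{y\in\xi}f(y,\xi\setminus\{y\})\\
&=\lambda\,\E\int_Df(y,\xi)\,\mu(\mathrm dy)
\ \le\ \lambda\cdot N\cdot Ck^{-1-\theta}\cdot q_k(\lambda).
\end{align*}
Since $\P(|\xi|>N)\le e^{-\lambda}$ by \eqref{tail}, the proposition follows.
\end{proof}

\section{Concentration}\label{s:conc}

Fix an intensity $\gamma>0$ and let $W_\rho:=[0,\rho^{1/d}]^d$.

\begin{theorem}[Concentration on two values]\label{main}
Let $d\ge2$. For the $\beta$-Delaunay graph with any $\beta>-1$, and for the Poisson--Delaunay graph, the following hold.
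\begin{enumerate}
\item There is a sequence $\rho(k)\to\infty$ such that $\P\big(M^{W_{\rho(k)}}(\eta_\gamma)=k\big)\to1$ as $k\to\infty$.
\item There is a function $\rho\mapsto k(\rho)$ such that $\P\big(M^{W_\rho}(\eta_\gamma)\in\{k(\rho),k(\rho)+1\}\big)\to1$ as $\rho\to\infty$.
\end{enumerate}
\end{theorem}

\begin{rem}[Comparison with \cite{BG}]
Theorem 7.1 of \cite{BG} is this statement with the sets $\{k,\dots,k+\lceil d/2\rceil-1\}$ and $\{k(\rho),\dots,k(\rho)+\lceil d/2\rceil\}$. There, as in \cite{BCR}, one deletes a facet that barely cuts a given cell. The places where it can be put back depend on that cell, so the resulting inequality concerns the expected \emph{number} of vertices of large degree. It gains a factor $k^{2/(d-1)}$ per step, and $\lceil d/2\rceil$ steps are needed to offset a loss of order $k\log k$ from possible clusters. Our gain per step is smaller. However, the deleted point is put back in $\bigcup_zU(z)$, a set that does not depend on which vertex has large degree. Clusters therefore cause no loss.
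\end{rem}

We need one more tool, a standard empty-ball estimate showing that long edges can be ignored.

\begin{lemma}\label{long}
For all $\lambda>0$ we have $\P\big(M^Q(\eta_\lambda)\ne M^Q_*(\eta_\lambda)\big)\le Ce^{-c\lambda}$.
\end{lemma}

\begin{proof}
For $z=(v',h')$, the number $\sqrt{p_z(w)}$ is the distance from $(w,0)$ to $(v',\sqrt{h'})$, so it is $1$-Lipschitz in $w$. Fix a finite set $T\subset\R^d$ such that every point of $[-1,2]^d$ is within distance $\frac12$ of $T$.

If the two maxima differ, some point $x$ with position $v\in Q$ has an edge with a witness $w$ such that $r:=\sqrt{p_x(w)}>1$. Then $\norm{w-v}\le r$, and $\sqrt{p_z(w)}\ge r$ for all $z\in\eta_\lambda$. The point $w':=v+(w-v)/r$ lies in $[-1,2]^d$ and satisfies $\norm{w-w'}\le r-1$. Hence some $t\in T$ has $\norm{w-t}\le r-\frac12$, and so $\eta_\lambda$ has no point in $\{z:p_z(t)<\frac14\}$. This set has $\mu$-measure $c>0$, independent of $t$. A union bound gives probability at most $|T|e^{-c\lambda}$.
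\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be large, and put $\lambda:=k(\log k)^2$ and $q:=q_k(\lambda)$. By Lemma \ref{long} and Proposition \ref{upper},
\begin{equation}\label{block}
\P\big(M^Q(\eta_\lambda)\ge k+1\big)\le Ck^{-\theta}(\log k)^4\,q+Ce^{-c\lambda}\le Ck^{-\theta}(\log k)^4\,q ,
\end{equation}
where the last step uses $q\ge e^{-Ck\log k}$ from Proposition \ref{lower}. Since $0<q\le1$, we can choose $n\in\N$ with
\[
\log k\le n^dq\le2^d\log k .
\]
Let $W:=[0,6n]^d$. This cube is a union of $(6n)^d$ translates of $Q$, so stationarity and \eqref{block} give
\[
\P\big(M^W(\eta_\lambda)\ge k+1\big)\le Ck^{-\theta}(\log k)^5\to0 .
\]
On the other hand, $W$ contains the cubes $Q+6i$ for $i\in\{0,\dots,n-1\}^d$. By Lemma \ref{short}, $M_*^{Q+6i}(\eta_\lambda)$ depends only on the points in $D+(6i,0)$. These sets are disjoint, so the $n^d$ variables are independent, and
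\[
\P\big(M^W(\eta_\lambda)<k\big)\le(1-q)^{n^d}\le e^{-n^dq}\le1/k\to0 .
\]
Now let $R:=(\lambda/\gamma)^{1/\alpha}$ and $\rho(k):=(6nR)^d$, which tends to infinity. By \eqref{scaling}, $M^{W_{\rho(k)}}(\eta_\gamma)$ has the same distribution as $M^W(\eta_\lambda)$. This proves the first item.

The second item follows by monotonicity, as in \cite{BG}. For large $\rho$, let $k=k(\rho)$ be the largest integer with $\rho(k)\le\rho$. Then $k(\rho)\to\infty$ and $\rho(k)\le\rho<\rho(k+1)$, so
\[
M^{W_{\rho(k)}}(\eta_\gamma)\le M^{W_\rho}(\eta_\gamma)\le M^{W_{\rho(k+1)}}(\eta_\gamma).
\]
With probability tending to one, the outer terms equal $k$ and $k+1$.
\end{proof}

\begin{rem}[Two values are needed]
The function $\rho\mapsto\P(M^{W_\rho}(\eta_\gamma)\le k)$ is continuous, because almost surely the vertices of the triangulation are locally finite and avoid the boundary of a given cube. For large $k$ it is close to $1$ at $\rho(k)$ and close to $0$ at $\rho(k+1)$, so it equals $\frac12$ in between. Hence the second item cannot hold with a single value.
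\end{rem}

\section{Open questions}\label{s:open}

\paragraph{Clusters of large degrees}
The route to two values suggested in \cite{BG} was to show that vertices of large degree form clusters of bounded size. Our proof avoids this question and does not answer it. In particular, we do not know for $d\ge3$ whether the vertices of degree at least $k$ converge to a Poisson process as $k\to\infty$, after rescaling to unit intensity.

\paragraph{The $\beta'$-Delaunay model}
In the $\beta'$-model of \cite{GKT}, heights are negative and have density proportional to $(-h)^{-\beta}$. Infinitely many points accumulate at height zero above every cube, so the counting in Proposition \ref{upper} does not apply. Bonnet and Gordon prove an exponential lower bound on the tail of the typical degree in that model, and conjecture that the maximal degree does not concentrate on finitely many values \cite[Section 8]{BG}.

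\end{document}
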